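\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\cY{{\cal Y}}
\def\cS{{\cal S}}
\def\cK{{\cal K}}
\def\cA{{\cal A}}
\def\cV{{\cal V}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Existence and damping of the superfluid modes\\ of relativistic stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The superfluid modes of relativistic neutron stars are known from numerical
integrations and from approximate arguments. Their existence is proved here in
full general relativity, for a static star of any compactness made of any
number of superfluids with entrainment. For each $l\ge2$, the high quasi-normal
frequencies of bounded imaginary part correspond one to one to the frequencies
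of the fluids in a frozen metric, and the damping rate of the $k$-th mode lies
between $0$ and $Ck^{-8}$. When the branches of sound are regular, the modes
form one series per constituent, with explicit frequencies and polarizations.
If sound is also slower than light, the damping rate is $O(k^{-10})$. Its
coefficient is computed, and the exponent $10$ is optimal.
\end{abstract}

\section{Relativistic superfluid stars in equilibrium}

The interior of a cold neutron star is thought to be a mixture of fluids that
can flow through one another: at least a neutron superfluid and a neutral
conglomerate of charged particles. We use the covariant description of such
mixtures \cite{cl98,lsc98}, summarized in \cite{langlois}, for $N\ge1$ neutral
constituents $X$. A Lagrangian depending on the currents $n_X^\rho$ defines
momenta $\mu^X_\rho$, and the equations of motion are
\beq
\nabla_\rho n_X^\rho=0,\qquad n_X^\sigma\nabla_{[\rho}\mu^X_{\sigma]}=0
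\qquad(\hbox{no sum on }X).
\eeq
We regard $n=(n_X)$ and $\mu=(\mu^X)$ as vectors, and a dot means a sum over
$X$. One has $\mu_\rho=\cK n_\rho$, where $\cK$ is a symmetric matrix whose
off-diagonal entries describe entrainment.

The background metric is $\alpha^2(-dt^2+dx^2)+r^2d\Omega^2$, with $x=0$ at the
center. A prime denotes $d/dx$, and $\gamma=\alpha'/\alpha$, $s=r'/r$. In terms
of the energy density $\rho$, the pressure $P$ and the mass function $m$,
Einstein's equations give $P'=-\gamma(\rho+P)$, $m'=4\pi r^3s\rho$ and
\beq\label{back}
\begin{aligned}
s^2&=\alpha^2(r^{-2}-2m/r^3), & s'+2s^2&=\alpha^2[r^{-2}+4\pi(P-\rho)],\\
s\gamma&=\alpha^2(m/r^3+4\pi P), & \gamma'-s\gamma&=\alpha^2(4\pi\rho-3m/r^3).
\end{aligned}
\eeq
The fluids are at rest and each $\alpha\mu^X$ is constant. Constituent $X$ fills
a ball $x<x_X$, whose boundary we call its edge. The edges need not coincide. Put
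$\cY=\cK^{-1}$ and $\cS=(\partial\mu/\partial n)^{-1}$ on the constituents
present, and complete both symmetric matrices by zeros. Then
\beq\label{thermo}
\cY\mu=n,\qquad n\cdot\mu=\rho+P,\qquad n'=-\gamma\cS\mu .
\eeq

The following assumptions are made throughout. There is no horizon, and near the
center the background is a smooth function of $r^2$. The density $n_X$ is
positive and continuous on $[0,x_X)$. The matrices $\cY$ and $\cS$ are piecewise
continuous away from the edges, and as quadratic forms
\beq\label{hyp}
\cY\asymp\diag(n_X),\qquad \cS\asymp\diag(n_X/d_X),
\eeq
where $\asymp$ means that the ratio lies between two positive constants. The
weight $d_X$ depends on the type of edge. At a {\it soft} edge, $d_X=x_X-x$ and
$n_X\asymp d_X^{\,\nu_X}$ for some $\nu_X>0$, as for a polytrope of index
$\nu_X$. At a {\it sharp} edge, $d_X=1$ and $n_X\asymp1$, as for self-bound
matter; near such an edge the constituent is independent of the others, and its
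own pressure vanishes at the edge. Away from the edges, (\ref{hyp}) only says
that the inertia and the compressibility are positive and finite.

For each sharp edge we add the point mass $(n_X/\gamma\mu^X)\,\delta(x-x_X)$ to
$\cS_{XX}$, so that (\ref{thermo}) holds in the sense of distributions. Note that
$rs$, $\gamma/r$, $\gamma'$ and the two functions
\beq
E=8\pi\alpha^2(\rho+P),\qquad \beta=4\alpha^2(\gamma'-s\gamma+\gamma^2)/r^2
\eeq
are bounded.

\section{Even-parity oscillations}

Fix $l\ge2$ and let $L=l(l+1)$. In the Regge--Wheeler gauge, omitting a factor
$e^{i\omega t}P_l(\cos\theta)$,
\beq
\delta g_{tt}=\delta g_{xx}=-\alpha^2H,\qquad \delta g_{tx}=-i\omega h,\qquad
\delta g_{\theta\theta}=\delta g_{\varphi\varphi}/\sin^2\theta=-r^2K .
\eeq
For $\omega\neq0$ the Euler equations say that $\delta\mu^X_\rho$ is a gradient,
with a potential that we write $-i\omega\phi^X$. Let
$J_X=\alpha r^2n_X\xi_X^x$, where $\xi_X$ is the displacement. The time
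component of the gradient gives the perturbation of the chemical potentials,
\beq\label{psi}
\alpha\,\delta\mu=-\omega^2\psi,\qquad \psi\equiv\phi+\frac{\alpha\mu H}{2\omega^2}.
\eeq
The spatial components and particle conservation give
\begin{align}
\phi'&=-\cK J/r^2+\mu h/\alpha, \label{F1}\\
J'&=\alpha r^2n\,(H/2+K)-L\alpha^2\cY\phi+\omega^2r^2\cS\psi. \label{F2}
\end{align}
With the abbreviations $v=8\pi\alpha\,n\cdot\phi$, $w=8\pi\alpha\,\mu\cdot J$,
$\eta=\omega^2h/\alpha^2$ and
\beq\label{F}
F=sH+(\gamma-s)K+(Lh/2-w)/r^2 ,
\eeq
the $t\theta$, $tx$ and $x\theta$ Einstein equations read
\beq\label{E}
h'=\alpha^2(H+K-2v),\qquad K'=F,\qquad H'=F-2\gamma H-\eta ,
\eeq
and the $xx$ equation is the constraint
\beq\label{A}
\cA\equiv\omega^2(v-K)+s\eta-\frac{(L-2)\alpha^2}{2r^2}(H-K)+\gamma'H-\gamma F=0 .
\eeq
The remaining ones follow from the Bianchi identities. For $N=2$ this is the
system of \cite{cll,acl}; in the notation used there, our $H$, $K$, $h$, $J_X$
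are $r^lH_0$, $r^lK$, $r'r^{l+1}H_1$, $n_Xr^{l+1}W_X$. The Einstein equations
have the same form for every $N$, because to first order the total stress tensor
is that of a perfect fluid.

Two consequences will be needed. First, by (\ref{psi}) and (\ref{E}), equation
(\ref{F1}) can be written
\beq\label{J}
J=-r^2\cY\psi'+\frac{\alpha r^2n}{2\omega^2}(F-2\gamma H+\eta).
\eeq
Put $\Pi=8\pi\alpha(\omega^2n\cdot\psi+\gamma\,\mu\cdot J/r^2)$. When $\Pi$ is
differentiated with (\ref{thermo}), (\ref{F2}) and (\ref{J}), the terms
containing $\cS$ cancel and
\beq\label{Pi}
\Pi'=\gamma\Big(\omega^2-\frac{L\alpha^2}{r^2}\Big)v
+(\gamma'-2s\gamma-\omega^2)\frac{w}{r^2}+\frac E2(F+\eta+2\gamma K).
\eeq
In terms of $\Pi$ the constraint has locally Lipschitz coefficients:
\beq\label{A2}
\begin{split}
\cA=\Pi&+[\gamma(s-\gamma)-\omega^2]K-\alpha^2\Big(\frac{3m}{r^3}+4\pi P\Big)H\\
&-\frac{(L-2)\alpha^2}{2r^2}(H-K)
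+\Big(\frac{s\omega^2}{\alpha^2}-\frac{L\gamma}{2r^2}\Big)h .
\end{split}
\eeq
Differentiating with (\ref{back}), (\ref{E}) and (\ref{Pi}) gives the radial
Bianchi identity
\beq\label{first}
(r^2\cA/\alpha)'=0 .
\eeq
Second, put $Q=\alpha^2(H-K)/r$. By (\ref{E}),
\beq\label{Heta}
H=K+rQ/\alpha^2,\qquad \eta=-(rQ)'/\alpha^2-2\gamma K .
\eeq
Differentiate $(rQ)'$ once more and eliminate $\omega^2(K-v)+\gamma F$ with
(\ref{A}). The result is the wave equation found for one fluid by Allen
et al.\ \cite{aaks},
\beq\label{Q}
-Q''+(U-\omega^2)Q=\beta rK,\qquad
U=\alpha^2\Big[\frac L{r^2}-\frac{2m}{r^3}-4\pi(\rho+3P)\Big].
\eeq
Here $q\equiv U-L/x^2$ is bounded.

The natural space for $\psi$ is the space $\cV$ of functions, with $\psi^X$
locally absolutely continuous on $(0,x_X)$, on which the two Hermitian forms
\beq
a(\psi,\zeta)=\int\big(r^2\bar\zeta'\cdot\cY\psi'+L\alpha^2\bar\zeta\cdot\cY\psi\big)dx,
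\qquad b(\psi,\zeta)=\int r^2\bar\zeta\cdot\cS\psi\,dx
\eeq
are finite. The conditions at the edges are expressed by
\beq\label{weak}
\int(\bar\zeta'\cdot J+\bar\zeta\cdot J')\,dx=0\qquad\hbox{for all }\zeta\in\cV,
\eeq
with $J'$ given by (\ref{F2}). They are the usual ones: $J_X$ vanishes at a soft
edge, and the Lagrangian perturbation of $\mu^X$ vanishes at a sharp edge. The
functions $H$, $K$, $h$ are continuous. Outside the star, of mass $M$, they
derive from a solution of Zerilli's equation $Z''=(V-\omega^2)Z$
\cite{zerilli,cll}. With $\lambda=(L-2)/2$,
\beq\label{Z}
K=Z'+\frac{\lambda(\lambda+1)r^2+3\lambda Mr+6M^2}{r^2(\lambda r+3M)}Z,\qquad
h=rK-\Big(\lambda+\frac{3M}r\Big)Z,
\eeq
and (\ref{A}) shows that $H+\omega^2rZ/\alpha^2$ is a combination of $Z$ and $Z'$
with real coefficients independent of $\omega$. A {\it quasi-normal mode} is a
nonzero solution, regular at the center, with $\psi\in\cV$, which satisfies
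(\ref{weak}) and has an outgoing $Z$. Its damping rate is $\im\omega$.

That a second fluid should bring a second family of modes was suggested by
Epstein \cite{epstein} and confirmed for Newtonian models in \cite{lm,lee}; see
also \cite{ac,pr}. In general relativity such modes were found numerically for
two independent polytropes \cite{cll,langlois}, then with entrainment
\cite{acl}, at finite temperature \cite{gkgc}, and for fluids of different radii
\cite{kcsy}. Gusakov and Kantor \cite{gk} explained their weak radiation by an
approximate decoupling. For one fluid, the accuracy of the approximations that
drop metric perturbations has been studied in \cite{ls,wl}, the second work
starting from (\ref{Q}). These relativistic results are numerical or approximate.
The theorems below concern the exact linearized equations and assume no weak
coupling. We know of no earlier proof of them, even for $N=1$.

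\section{Elimination of the metric perturbations}

Fix any $\Gamma>0$. We work in the half-strip
\beq\label{strip}
\re\omega>\omega_*,\qquad |\im\omega|<\Gamma ,
\eeq
with $\omega_*$ large. Constants depend on the star, on $l$ and on $\Gamma$, but
not on $\omega$.

Choose $x_0$ outside the star, so large that $V$ is holomorphic and $O(|x|^{-2})$
for $\re x\ge x_0$. The outgoing solution, continued analytically from
$\im\omega<0$, is $Z=e^{-i\omega x}z(x)$ with
\[
z(x)=1+\int_x^{x-i\infty}\frac{1-e^{-2i\omega(y-x)}}{2i\omega}\,V(y)z(y)\,dy .
\]
The exponential has modulus at most one on this path, so iteration gives
$z=1+O(1/\omega)$ and $z'=O(1)$. By (\ref{Z}) and (\ref{Heta}), at $x_0$,
\beq\label{QZ}
Q=-\omega^2Z+O(|Z|+|Z'|),\qquad Q'=-\omega^2Z'+O(|\omega^2Z|+|Z'|).
\eeq
This linear map is invertible for large $\omega$. The outgoing condition is
therefore equivalent to
\beq\label{robin}
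Q'(x_0)=\kappa\,Q(x_0),\qquad \kappa=-i\omega+O(1),
\eeq
with $\kappa$ holomorphic in $\omega$. From now on integrals and the $L^2$ norm
$\|\cdot\|$ refer to $(0,x_0)$. On $\cV$ we use the norm
\beq
\|\psi\|_\omega^2=b(\psi,\psi)+|\omega|^{-2}a(\psi,\psi).
\eeq
By (\ref{thermo}), any vector $\zeta$ obeys
$|n\cdot\zeta|^2\le(\rho+P)\,\bar\zeta\cdot\cY\zeta$, and $\cY\le C\cS$ by
(\ref{hyp}). Hence
\beq\label{npsi}
\|r\,n\cdot\psi\|\le C\|\psi\|_\omega,\qquad
\|r\,n\cdot\psi'\|+\|n\cdot\psi\|\le C|\omega|\,\|\psi\|_\omega .
\eeq

We now express everything through $\psi$ and $Q$, treating $F$ as an algebraic
unknown. With (\ref{psi}) and (\ref{J}), equations (\ref{F}) and (\ref{A}) become
\beq\label{alg}
\begin{aligned}
F&=8\pi\alpha\,n\cdot\psi'+s(H-K)+\gamma K
+\frac1{2\omega^2}\Big[\frac{L\alpha^2\eta}{r^2}-E(F-2\gamma H+\eta)\Big],\\
K&=8\pi\alpha\,n\cdot\psi+\frac1{\omega^2}\Big[s\eta-\frac{L-2}{2r}Q
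+\Big(\gamma'-\frac E2\Big)H-\gamma F\Big].
\end{aligned}
\eeq
After substitution of (\ref{Heta}), this is a linear system for $(K,rF)$ at each
point. Its matrix is a bounded triangular matrix with unit diagonal, plus a term
that is $O(\omega^{-2})$ uniformly in $x$. It thus has a unique solution. With
$D=r|n\cdot\psi'|+|n\cdot\psi|+|Q'|+|Q|/r$, this solution satisfies
\beq\label{point}
|K|+|H|+r|F|+|\eta|/r\le CD,\qquad |K-8\pi\alpha\,n\cdot\psi|\le C|\omega|^{-2}D .
\eeq

Next we solve for $Q$. Let $\hat\jmath(z)\sim\sin(z-l\pi/2)$ and
$\hat h(z)\sim e^{-i(z-l\pi/2)}$ be the Riccati--Bessel functions of order $l$,
and let $G(x,y)=\omega^{-1}\hat\jmath(\omega x_<)\hat h(\omega x_>)$. Since
$\hat\jmath=O(z^{l+1})$ and $\hat h=O(z^{-l})$ at the origin, both $\omega G$ and
$\partial_xG$ are uniformly bounded. Put
$\kappa_0=\partial_x\ln\hat h(\omega x)|_{x_0}=-i\omega+O(1)$. Equations
(\ref{Q}) and (\ref{robin}), with $Q(0)=0$, are equivalent to
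\beq
Q(x)=\int G(x,y)\,(\beta rK-qQ)(y)\,dy+(\kappa-\kappa_0)\,G(x,x_0)\,Q(x_0).
\eeq
By (\ref{point}), the part of the right side that depends on $Q$ is an operator
of size $O(1/\omega)$ for the norm $|\omega|\sup|Q|+\sup|Q'|$. Each $\psi\in\cV$
therefore determines a unique $Q$, holomorphically in $\omega$. Using
(\ref{npsi}),
\beq\label{bounds}
|\omega|\sup|Q|+\sup|Q'|+\|rK\|+\|rH\|+\|\eta\|+|\omega|^{-1}\|D\|\le C\|\psi\|_\omega .
\eeq
Putting these bounds back into (\ref{alg}) gives
\beq\label{K2}
\big\|rK-8\pi\alpha r\,(n\cdot\psi-\omega^{-2}\gamma\,n\cdot\psi')\big\|
\le C|\omega|^{-2}\|\psi\|_\omega .
\eeq

It remains to impose (\ref{weak}). By (\ref{F2}) and (\ref{J}) it reads
\beq\label{red}
a(\psi,\zeta)-\omega^2b(\psi,\zeta)=g_\omega(\psi,\zeta)\qquad\hbox{for all }\zeta\in\cV,
\eeq
where
\[
g_\omega(\psi,\zeta)=\int\alpha\Big\{r^2\Big(\frac H2+K\Big)n\cdot\bar\zeta
+\frac{r^2(F-2\gamma H+\eta)\,n\cdot\bar\zeta'+L\alpha^2H\,n\cdot\bar\zeta}{2\omega^2}\Big\}dx .
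\]
The form $g_\omega$ contains the whole effect of the metric perturbations,
radiation included. By (\ref{npsi}), (\ref{point}) and (\ref{bounds}), it
{\it stays bounded at high frequency}:
\beq\label{g}
|g_\omega(\psi,\zeta)|\le C\|\psi\|_\omega\|\zeta\|_\omega .
\eeq

Every quasi-normal mode gives a nonzero solution of (\ref{red}), since $\psi=0$
forces all the other fields to vanish. Conversely, let $\psi$ solve (\ref{red})
and define the other fields as above. Then (\ref{F}), (\ref{A}), (\ref{J}) and
(\ref{Q}) hold, and (\ref{F2}) holds in the sense of distributions. So does
(\ref{Pi}); no boundary term arises at a soft edge, where $n_X\psi^X\to0$
because $\psi\in\cV$. Thus $\Pi$ is locally absolutely continuous, and so is
$Q'$. When (\ref{Heta}) is inserted in (\ref{A2}), the coefficient of $K$ is
$-\omega^2+O(1)\ne0$, so $K$, $H$ and $h$ are locally absolutely continuous too.
Put
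\[
R_1=h'-\alpha^2(H+K-2v),\qquad R_2=K'-F .
\]
By (\ref{Heta}), $R_2$ is also the residual of the third equation (\ref{E}).
Repeating the derivations of (\ref{Q}) and (\ref{first}) with the residuals kept
gives
\[
\omega^2R_1+2\alpha^2\gamma R_2=0,\qquad
(\partial_h\cA)R_1+(\partial_K\cA+\partial_H\cA)R_2=0,
\]
where the partial derivatives are the coefficients in (\ref{A2}). Hence
$[-\omega^2+O(1)]R_2=0$. Both residuals vanish, and (\ref{E}) and (\ref{F1})
hold.

To check regularity at the center, put ${\bf y}=(K,h/r,\phi,J/r)$. There
(\ref{A}) gives $H-K=O(r^2|{\bf y}|)$, and the equations become
$r\,d{\bf y}/dr=[A_0+O(r^2)]{\bf y}$. In the variables $(K-v,h/r)$ and
$(\phi,J/r)$ the constant matrix $A_0$ is block diagonal, and $A_0^2+A_0=L$. A
solution is therefore either regular, of order $r^l$, or of exact order
$r^{-l-1}$. The second case is excluded because ${\bf y}$ is square integrable
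by (\ref{point}). In the half-strip (\ref{strip}), {\it the quasi-normal modes
are exactly the nonzero solutions of} (\ref{red}).

\section{Existence of the superfluid modes}

Without $g_\omega$, equation (\ref{red}) describes the fluids in a frozen metric
(the Cowling approximation). This is a self-adjoint problem, with eigenvalues
$\sigma_1^2\le\sigma_2^2\le\dots$. The local speeds of sound $c_j$, one for each
constituent present, are defined by $\cY e_j=c_j^2\cS e_j$. Put
\beq
T=\int\sum_j\frac{dx}{c_j},
\eeq
which is finite by (\ref{hyp}).

We count the $\sigma_k$ below a large $\sigma$ by Dirichlet--Neumann bracketing.
Cut out intervals of length $\delta$ next to the center and the edges. On the
rest, subdividing and freezing the coefficients gives the count
$(\sigma/\pi)\int\sum_jdx/c_j+o(\sigma)$. On the excluded intervals,
(\ref{hyp}) bounds the Neumann count by that of scalar problems whose forms are
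constant multiples of $\int t^p|d\psi/dt|^2dt$ and $\int t^p|\psi|^2dt$. One has
$t=x$ and $p=2$ at the center, $t=d_X^{1/2}$ and $p=2\nu_X-1$ for a constituent
at its soft edge, and $p=0$ otherwise. These are Bessel problems on intervals of
length at most $\sqrt\delta$, so they contribute at most
$C(\sqrt\delta\,\sigma+1)$. The point masses change $b$ by a form of finite
rank. Hence $b$ is compact on $\cV$, and letting $\delta\to0$,
\beq\label{weyl}
\#\{k:\sigma_k\le\sigma\}=T\sigma/\pi+o(\sigma).
\eeq

Regard $a-\omega^2b$ as an operator from $(\cV,\|\cdot\|_\omega)$ to its dual,
and let $d$ be the distance from $\omega$ to the set of the $\sigma_k$. Expanding
in eigenfunctions, the norm of the inverse is
\beq\label{res}
\sup_k\frac{1+\sigma_k^2/|\omega|^2}{|\sigma_k^2-\omega^2|}
\le\frac5{d\,|\omega|}+\frac2{|\omega|^2}.
\eeq
By (\ref{g}) there is a constant $C_1$ such that $a-\omega^2b-\epsilon g_\omega$
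is invertible, for all $0\le\epsilon\le1$, outside the discs
$|\omega-\sigma_k|<C_1/\sigma_k$. The connected components of the union of these
discs have diameters tending to zero. Indeed, a chain of discs of fixed length
$\delta<1$ near $\sigma$ needs at least a constant times $\delta\sigma$ of the
$\sigma_k$ in $[\sigma-2,\sigma+2]$, which (\ref{weyl}) forbids for large
$\sigma$.

The operator $a-\omega^2b-\epsilon g_\omega$ is Fredholm of index zero, because
$a+|\omega|^2b-\epsilon g_\omega$ is coercive and $b$ is compact. We apply the
theorem of Gohberg and Sigal \cite{gs}. It states that a holomorphic Fredholm
operator function, invertible on the boundary of a bounded domain, fails to be
invertible at only finitely many points inside, and that their total algebraic
multiplicity is unchanged by continuous deformations that preserve invertibility
on the boundary. Each component thus contains as many quasi-normal frequencies,
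counted with this multiplicity, as Cowling frequencies. Choosing $\omega_*$
between two components, we have proved the following.

\begin{theorem}
For every $l\ge2$ and $\Gamma>0$, and a suitable $\omega_*$, the quasi-normal
frequencies in the half-strip {\rm(\ref{strip})}, repeated according to
multiplicity, form an infinite sequence $(\omega_k)_{k\ge k_0}$ with
\[
\omega_k-\sigma_k\to0,\qquad \omega_k\sim\pi k/T .
\]
Each $\omega_k$ lies within $O(1/k)$ of a Cowling frequency.
\end{theorem}

An ordinary barotropic fluid with the same profiles would have the squared sound
speed $dP/d\rho=\mu\cdot\cY\mu/\mu\cdot\cS\mu\ge\min_jc_j^2$. So $T$ exceeds the
acoustic travel time of that fluid by at least the integral of $\sum1/c_j$ over
all the speeds but the slowest. For $N\ge2$, the additional, {\it superfluid},
modes therefore always exist, and they make up a positive fraction of the
sequence.

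We shall also use a consequence of (\ref{g}) and (\ref{res}). Normalize a mode by
$b(\psi,\psi)=1$. Taking $\zeta=\psi$ in (\ref{red}) gives
$a(\psi,\psi)=|\omega|^2+O(1)$, so $\|\psi\|_\omega=O(1)$. The part
$\psi_{\rm far}$ of $\psi$ along the eigenfunctions with $|\sigma_k-\omega|\ge d$
then obeys
\beq\label{far}
\|\psi_{\rm far}\|_\omega\le C/(d\,|\omega|)+C/|\omega|^2 .
\eeq

\section{Damping by gravitational radiation}

The damping is much smaller than the bound $O(1/k)$ just found. To see this we use
an energy balance of the kind derived for one fluid in \cite{di,cf}. Define
\begin{align*}
{\cal W}&=\im\big\{[r^2(\gamma-s)K+Lh/2]\bar H+r^2\eta\bar K\big\},\\
{\cal T}&=L\alpha^2\bar\phi\cdot\cY\phi+\bar J\cdot\cK J/r^2,\\
{\cal G}&=r^2\big(|K|^2+2\re H\bar K\big)+L|h|^2/\alpha^2,\\
{\cal C}&=\im\big\{r^2(H+2K)\bar\omega^2\bar v+w(2\bar\eta+\bar H')
-Er^2H\bar K+L\alpha^2H\bar v\big\}.
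\end{align*}
Inserting (\ref{psi}), (\ref{F1}) and (\ref{F2}) gives
\[
16\pi\im\big\{\bar\omega^2(\bar\psi'\cdot J+\bar\psi\cdot J')\big\}
=16\pi\im(\omega^2)\,{\cal T}+{\cal C}.
\]
Now differentiate ${\cal W}$ with (\ref{E}), eliminate
$\omega^2v+s\eta-\gamma F$ with (\ref{A}), and use
$[r^2(\gamma-s)]'=Er^2-\alpha^2$, which follows from (\ref{back}). The result is
${\cal W}'=\im(\omega^2)\,{\cal G}+{\cal C}$. Subtract the two identities and
integrate. By (\ref{weak}) with $\zeta=\psi$,
\beq\label{bal}
{\cal W}(x_0)=-\im(\omega^2)\int(16\pi{\cal T}-{\cal G})\,dx .
\eeq

For a normalized mode, (\ref{bounds}) gives $\int|{\cal G}|\,dx=O(1)$. In the norm
defined by $\int{\cal T}dx$, the pair $(\phi,J)$ differs from
$(\psi,-r^2\cY\psi')$ by $O(\|D\|/|\omega|^2)=O(1/\omega)$. Hence
$\int{\cal T}dx=|\omega|^2+O(1)$.

In vacuum and for real $\omega^2$, eliminating $H$ with (\ref{A}) and then using
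(\ref{Z}) gives
\[
{\cal W}=-\frac{\lambda(\lambda+1)r}{\lambda r+3M}\im(K\bar h)
=-\lambda(\lambda+1)\im(Z\bar Z').
\]
Since $H$ and $\eta$ are affine in $\omega^2$ for given $Z$ and $Z'$, a complex
$\omega^2$ only adds a term $O\big(|\im\omega^2|(|Z|^2+|Z'|^2)\big)$. At $x_0$ one
has $Z'=[-i\omega+O(1)]Z$, and $Z=O(\omega^{-3})$ by (\ref{QZ}) and
(\ref{bounds}). Thus (\ref{bal}) becomes
\beq\label{bal2}
\tfrac14L(L-2)\,[\re\omega+O(1)]\,|Z(x_0)|^2=\im(\omega^2)\,[16\pi|\omega|^2+O(1)].
\eeq

Let $u$ be the regular solution of $-u''+(U-\omega^2)u=0$ that behaves as
$\hat\jmath(\omega x)$ at the center. As $q$ is bounded, its Volterra equation
shows that $u$ and $u'/\omega$ differ from $\hat\jmath(\omega x)$ and
$(d\hat\jmath/dz)(\omega x)$ by $O(1/\omega)$, uniformly. Green's formula applied
to (\ref{Q}) and (\ref{robin}) gives
\beq\label{I}
(u'-\kappa u)\,Q\,\big|_{x_0}=I\equiv\int u\,\beta rK\,dx .
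\eeq
Here $|u'-\kappa u|=|\omega|+O(1)$, because $\im\omega=O(1/\omega)$, and $I=O(1)$
by (\ref{bounds}). Combining (\ref{QZ}), (\ref{bal2}) and (\ref{I}) gives the
second result.

\begin{theorem}
The modes of Theorem 1, normalized by $b(\psi,\psi)=1$, satisfy
\beq\label{damp}
\im\omega=\frac{L(L-2)}{128\pi}\,\frac{|I|^2}{|\omega|^8}\,\big[1+O(1/|\omega|)\big].
\eeq
In particular $0\le\im\omega_k\le Ck^{-8}$ for all large $k$, whatever the
equation of state, the entrainment and the compactness.
\end{theorem}

\section{The series of overtones}

To follow individual modes we need more regularity. We say that the star has
{\it regular branches} if the following three conditions hold.
\begin{itemize}
\item[(i)] Near its edge each constituent is independent of the others. If the
edge is soft, it is there a polytrope,
$\rho_X=m_Xn_X+{\rm const}\cdot n_X^{1+1/\nu_X}$. If the edge is sharp, its
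equation of state is smooth.
\item[(ii)] The solutions of $\cY e_j=c_j^2\cS e_j$, normalized by
$e_i\cdot\cY e_j=c_j\delta_{ij}$, can be labelled like the constituents so that
$e_j$ has only a $j$-th component near $x_j$. The functions $c_j$ and $e_j$ are
smooth in $r^2$ near the center and locally Lipschitz on $[0,x_j)$.
\item[(iii)] For $i\ne j$, $c_i\neq c_j$ almost everywhere.
\end{itemize}
No limit is placed on the strength of the interactions in the bulk. Put
$\tau_j(x)=\int_0^xdx/c_j$ and $T_j=\tau_j(x_j)$, so that $T=\sum_jT_j$.

Consider the Cowling equation with a large frequency $\sigma$,
$|\im\sigma|\le1$. We adapt the classical matching of Bessel functions used for
Newtonian $p$-modes \cite{tassoul}. The equation reads
$-(\cY(r\psi)')'+[L\alpha^2\cY/r^2+(r'\cY)'/r]\,r\psi=\sigma^2\cS\,r\psi$. Set
\[
r\psi=\sum_jy_je_j,\qquad (r\psi)'=\sigma\sum_jp_je_j/c_j,\qquad
B_{ij}=e_i\cdot\cY e_j'/c_i .
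\]
Away from the soft edges one obtains
\beq\label{yp}
y_j'=\frac\sigma{c_j}p_j-\sum_iB_{ji}y_i,\qquad
p_j'=-\frac\sigma{c_j}y_j+\frac{Lc_j}{\sigma x^2}y_j+\sum_iB_{ij}p_i+O(|y|/\sigma).
\eeq
We treat three regions, letting first $\sigma\to\infty$ and then $\delta\to0$.

For $x\le\delta$, use $c_j/x^2=1/(c_j\tau_j^2)+O(1)$. Without the terms that have
bounded coefficients, the regular solutions are
$(y_j,p_j)=A_j\,(\hat\jmath,d\hat\jmath/dz)(\sigma\tau_j)$. The outward propagator
of that Bessel system is uniformly bounded for the norm
$|y|\varpi^{-l-1}+|p|\varpi^{-l}$, where $\varpi=\min(1,|\sigma|x)$, and the
omitted terms are bounded operators for this norm. By Gronwall's lemma they change
the solutions by $O(\delta|A|)$.

Between $x=\delta$ and $\tau_j=T_j-\delta$, write
$y_j\mp ip_j=a_j^\pm e^{\pm i\sigma\tau_j}$. The coefficient $B_{jj}$ only couples
$a_j^+$ with $a_j^-$. Up to $O(1/\sigma)$, every coefficient of the system for the
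$a_j^\pm$ is then a fixed bounded function times $e^{i\sigma\Phi}$, where $\Phi$
is $\pm2\tau_j$ or $\pm\tau_i\pm\tau_j$ with $i\ne j$. By (iii), $\Phi'\ne0$
almost everywhere. The primitives of these coefficients tend uniformly to zero by
the Riemann--Lebesgue lemma. The $a_j^\pm$ and their derivatives are $O(|A|)$ by
Gronwall's lemma, so one integration by parts shows that they are constant up to
$o(|A|)$. Hence, locally uniformly on $(0,x_j)$,
\beq\label{wkb}
(y_j,p_j)=A_j(\sin\theta_j,\cos\theta_j)+o(|A|),\qquad \theta_j=\sigma\tau_j-l\pi/2 .
\eeq

Near $x_j$ the $j$-th branch decouples. At a sharp edge (\ref{wkb}) holds up to
$x_j$, and the condition $\gamma(\psi^j)'=\sigma^2\psi^j$ gives
$y_j=O(p_j/\sigma)$. Near a soft edge, the constancy of $\alpha\mu^j$ gives
\beq\label{poly}
c_j^2=[1-\alpha/\alpha(x_j)]/\nu_j,\qquad n_j\propto(c_j^2/\alpha)^{\nu_j}.
\eeq
In terms of $t=T_j-\tau_j$, $y=y_j$ and $\tilde p=-p_j+c_js\,y_j/\sigma$, the
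equation is
\[
\frac{dy}{dt}=\sigma\tilde p+fy,\qquad
\frac{d\tilde p}{dt}=-\sigma y-f\tilde p+\frac{L\alpha^2c_j^2}{\sigma r^2}y,\qquad
f=\frac12\frac d{dt}\ln\frac{r^2n_j}{\mu^jc_j}.
\]
Since $\alpha'$ is positive and Lipschitz, (\ref{poly}) gives
$f=(\nu_j-\frac12)/t+O(t)$. Keeping only this pole, and omitting the term in $L$,
the solution with no flux at the edge is
$(y,\tilde p)=\sqrt{\sigma t}\,({\rm J}_{\nu_j-1},-{\rm J}_{\nu_j})(\sigma t)$,
where ${\rm J}_\nu$ is the Bessel function. The argument used at the center
applies, now with the norm
$|y|\varpi^{1/2-\nu_j}+|\tilde p|\varpi^{-1/2-\nu_j}$ and
$\varpi=\min(1,|\sigma|t)$. It bounds the error on $t\le\delta$ by $O(\delta)$.
For large $\sigma t$ the Bessel solution has
$y\propto\sin(\sigma t-\nu_j\pi/2+3\pi/4)$.

Matching to (\ref{wkb}) gives $N$ linear conditions on $A$, holomorphic in
$\sigma$. Their matrix is
\beq\label{match}
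\diag\Big(\sin\big[\sigma T_j-\pi(l/2+\chi_j)\big]\Big)+O(\delta)+o(1),\qquad
\chi_j=\begin{cases}\nu_j/2+1/4&\hbox{(soft edge)},\\ 0&\hbox{(sharp edge)}.\end{cases}
\eeq
The zeros of its determinant are the $\sigma_k$. Their orders are the
multiplicities, since a self-adjoint problem has no Jordan chains. Rouch\'e's
theorem puts them in one-to-one correspondence, up to $o(1)$, with the zeros of
the $N$ sines. A normalized eigenfunction has $\sum_j|A_j|^2T_j/2=1+o(1)$.

Call a sequence of modes of the $j$-th series {\it isolated} if its frequencies
keep a fixed positive distance from the other series. For such a sequence
(\ref{match}) forces $A_i=o(1)$ for $i\neq j$. Theorem 1 and (\ref{far}) carry
these conclusions over to the full problem.

\begin{theorem}
If the star has regular branches, the frequencies of Theorem 1 form $N$ series,
\beq\label{series}
\omega_{j,k}=\frac\pi{T_j}\Big(k+\frac l2+\chi_j\Big)+o(1),\qquad j=1,\dots,N,\quad k\to\infty .
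\eeq
High isolated modes of the $j$-th series are simple. Up to a phase, and to an
error that tends to zero in the norm $b$, they are
$\psi=(2/T_j)^{1/2}\,e_j\sin(\omega\tau_j-l\pi/2)/r$. To leading order the radial
fluxes $n_X\xi^x_X$ are proportional to the components of $\cY e_j$.
\end{theorem}

Take two fluids, with $T_1>T_2$. Each member of the second series can be close to
only one member of the first, so a fraction at least $1-T_2/T_1$ of the first
series is isolated. The vector $\cY e_j$ is annihilated by $\cS^{-1}-c_j^2\cK$,
which is positive semidefinite for the slower speed and negative semidefinite for
the faster. Therefore, at a given radius, the slow wave is {\it counter-moving}
exactly when $\partial\mu^{\rm n}/\partial n_{\rm p}-c_j^2\cK^{\rm np}>0$, and the
fast wave exactly when this quantity is negative.

For the two independent polytropes of \cite{cll,langlois}, with a common surface
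$x_R$ and $\nu_{\rm n}\ne\nu_{\rm p}$, equation (\ref{poly}) holds throughout the
star. The branches are regular, and
\beq
\omega_{X,k}=\frac{\pi}{\sqrt{\nu_X}\,T_0}\Big(k+\frac l2+\frac{\nu_X}2+\frac14\Big)+o(1),
\qquad T_0=\int_0^{x_R}\frac{dx}{\sqrt{1-\alpha/\alpha(x_R)}} .
\eeq
The two families seen numerically thus continue indefinitely, with spacings in the
ratio $(\nu_{\rm p}/\nu_{\rm n})^{1/2}$ at any compactness. In this model the
energy of a high isolated overtone is carried by one fluid alone. This agrees with
the Newtonian finding \cite{pr} that the modes of a stratified star are not
strictly co-moving or counter-moving.

\section{Lifetimes of the overtones}

Suppose now that the branches are regular and that $\sup c_j<1$. Sound and
gravitational waves then never keep in phase, and the integral $I$ is dominated
by the discontinuities of the star. By (\ref{K2}),
\[
I=I_0(\psi)+O(\omega^{-2}),\qquad
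I_0(\zeta)=8\pi\int u\,\alpha\beta r\,(n\cdot\zeta-\omega^{-2}\gamma\,n\cdot\zeta')\,dx,
\]
and $|I_0(\zeta)|\le C\|\zeta\|_\omega$. We first evaluate $I_0$ on a normalized
Cowling eigenfunction $\zeta$ whose frequency $\sigma$ is within a fixed distance
$d$ of $\omega$. Put
\beq
\Theta_j=\alpha\beta\,(n\cdot e_j)\,\frac{c_j^2}{1-c_j^2},\qquad
\Xi_j=\frac{up_j}{c_j}-\frac{u'y_j}\sigma ,
\eeq
with $\Theta_j=0$ beyond $x_j$. The function $\Theta_j$ is absolutely continuous
apart from jumps $[\Theta_j]$ at the sharp edges $x_i\le x_j$. When $\Xi_j$ is
differentiated with (\ref{yp}), the two centrifugal terms cancel:
\begin{gather*}
\Xi_j'=-\sigma(c_j^{-2}-1)\,uy_j+{\cal R}_j,\\
{\cal R}_j=\Big(\frac1{c_j}\Big)'up_j+\frac u{c_j}\sum_iB_{ij}p_i
+\frac{u'}\sigma\sum_iB_{ji}y_i+\frac{\omega^2-\sigma^2}\sigma\,uy_j+O(1/\sigma).
\end{gather*}
Integrating by parts,
\beq\label{parts}
\sigma\int u\,\alpha\beta r\,n\cdot\zeta\,dx
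=\sum_j\Big\{\sum_{{\rm sharp}\ x_i\le x_j}[\Theta_j]\,\Xi_j\big|_{x_i}
+\int(\Theta_j'\,\Xi_j+\Theta_j{\cal R}_j)\,dx\Big\},
\eeq
where $\Theta_j'$ is the pointwise derivative.

A soft edge $x_j$ gives no boundary term. There $c_j\asymp t$,
$|dx|\asymp t\,|dt|$ and $\Theta_j=O(t^{\nu_j+5/2})$. A derivative in $x$ of the
coefficients costs at most $t^{-2}$, and $|y_j|+|p_j|\le Ct^{-1/2}$ uniformly in
$\sigma$. So $\Theta_j\Xi_j\to0$, and the last integrand in (\ref{parts}),
remainder included, is dominated by the integrable function $Ct^{\nu_j-1}$. At the
center that integrand is bounded. Elsewhere, by (\ref{wkb}), it is up to $o(1)$ in
$L^1$ a combination, with bounded constant coefficients, of fixed integrable
functions times $e^{i(\pm\sigma\tau_i\pm\omega x)}$. As $\tau_i'>1$ and
$\omega-\sigma$ is bounded, its integral tends to zero by the Riemann--Lebesgue
lemma. The second term of $I_0$ equals
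\[
-8\pi\sigma\omega^{-2}\sum_j\int u\,\alpha\beta\gamma\,(n\cdot e_j)\,p_j\,dx/c_j+O(\omega^{-2}),
\]
which is $o(1/\omega)$ for the same reason. Hence
\beq\label{I0}
\omega I_0(\zeta)=8\pi\sum_j\ \sum_{{\rm sharp}\ x_i\le x_j}[\Theta_j]\,\Xi_j\big|_{x_i}+o(1).
\eeq

Now expand the true mode in Cowling eigenfunctions. By (\ref{match}), the number
of those with $|\sigma-\omega|<d$ is bounded, and (\ref{I0}) applies to each. By
(\ref{far}), the others contribute at most $C/d+o(1)$ to $\omega I$, and $d$ may be
taken arbitrarily large. So $\omega I$ is bounded, and it tends to zero if there
is no sharp edge. For an isolated mode only one eigenfunction survives, with
$|A_j|^2\to2/T_j$. Substitution in (\ref{damp}) gives the last result.

\begin{theorem}
If the star has regular branches and $\sup c_j<1$ for all $j$, then
$\im\omega_k=O(k^{-10})$. If all the edges are soft, $\im\omega_k=o(k^{-10})$.
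Along an isolated sequence of modes of the $j$-th series,
\beq\label{law}
|\omega|^{10}\,\im\omega=\frac{\pi L(L-2)}{T_j}
\bigg(\sum_{{\rm sharp}\ x_i\le x_j}[\Theta_j]
\Big(\frac{\sin\theta_0\cos\theta_j}{c_j}-\cos\theta_0\sin\theta_j\Big)\bigg|_{x_i}\bigg)^2+o(1),
\eeq
where $\theta_0=x\re\omega-l\pi/2$ and $\theta_j=\tau_j\re\omega-l\pi/2$.
\end{theorem}

Suppose that the only sharp edges lie at the surface $x_R$, and that $x_j$ is one
of them. There $\sin\theta_j\to0$ and $(n\cdot e_j)^2=c_jn_j\mu^j$, so (\ref{law})
reduces to
\beq\label{surface}
|\omega|^{10}\,\im\omega=\frac{\pi L(L-2)}{T_j}\,
\frac{\alpha^2\beta^2n_j\mu^jc_j^3}{(1-c_j^2)^2}\,\sin^2\theta_0+o(1),
\eeq
with everything evaluated just below the surface.

This shows that the exponent $10$ cannot be raised. Take two independent fluids
with $P_X=c_X^2(\rho_X-\rho_{X0})$, $\rho_{X0}>0$, with constant speeds
$4c_1<c_2\le1/\sqrt3$ and a common surface of radius $R$. As the central pressure
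tends to zero, the mean pressure is asymptotic to $\rho_sM/5R$, where $\rho_s$ is
the surface density, and $\rho-\rho_s\ge3P$. By (\ref{back}), at the surface,
\[
\gamma'-s\gamma+\gamma^2\le\Big(-\frac95+1+o(1)\Big)\frac{M^2}{R^4}.
\]
So $\beta\ne0$ there for a light enough star. Since $T_1>4T_2$, the first series
contains infinitely many pairs of consecutive isolated modes. Within such a pair
$\theta_0$ changes by $\pi c_1+o(1)$, so $\sin^2\theta_0$ cannot tend to zero for
both members. For this star $\limsup k^{10}\im\omega_k>0$.

These results concern high overtones at fixed $l$, in a star with no rotation, no
dissipation and no normal or elastic layer. For a star whose edges are all soft,
the lifetimes grow faster than $k^{10}$, and their exact rate is not determined
here.

\begin{thebibliography}{99}

\bibitem{cl98} B. Carter, D. Langlois, {\it Nucl. Phys.} B {\bf 531}, 478 (1998).

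\bibitem{lsc98} D. Langlois, D.M. Sedrakian, B. Carter, {\it M.N.R.A.S.} {\bf 297}, 1189 (1998).

\bibitem{langlois} D. Langlois, {\it Superfluid neutron stars}, arXiv preprint (February 2001).

\bibitem{cll} G.L. Comer, D. Langlois, L.M. Lin, {\it Phys. Rev.} D {\bf 60}, 104025 (1999).

\bibitem{acl} N. Andersson, G.L. Comer, D. Langlois, {\it Phys. Rev.} D {\bf 66}, 104002 (2002).

\bibitem{aaks} G. Allen, N. Andersson, K.D. Kokkotas, B.F. Schutz, {\it Phys. Rev.} D {\bf 58}, 124012 (1998).

\bibitem{zerilli} F.J. Zerilli, {\it Phys. Rev. Lett.} {\bf 24}, 737 (1970).

\bibitem{epstein} R.I. Epstein, {\it Astrophys. J.} {\bf 333}, 880 (1988).

\bibitem{lm} L. Lindblom, G. Mendell, {\it Astrophys. J.} {\bf 421}, 689 (1994).

\bibitem{lee} U. Lee, {\it Astron. Astrophys.} {\bf 303}, 515 (1995).

\bibitem{ac} N. Andersson, G.L. Comer, {\it M.N.R.A.S.} {\bf 328}, 1129 (2001).

\bibitem{pr} R. Prix, M. Rieutord, {\it Astron. Astrophys.} {\bf 393}, 949 (2002).

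\bibitem{gkgc} L. Gualtieri, E.M. Kantor, M.E. Gusakov, A.I. Chugunov, {\it Phys. Rev.} D {\bf 90}, 024010 (2014).

\bibitem{kcsy} A. Kumar, D.A. Caballero, H. Sotani, N. Yunes, arXiv:2605.03305 (2026).

\bibitem{gk} M.E. Gusakov, E.M. Kantor, {\it Phys. Rev.} D {\bf 83}, 081304 (2011).

\bibitem{ls} L. Lindblom, R.J. Splinter, {\it Astrophys. J.} {\bf 348}, 198 (1990).

\bibitem{wl} J. Wu, P.T. Leung, {\it M.N.R.A.S.} {\bf 381}, 151 (2007), arXiv:1208.3021.

\bibitem{gs} I.C. Gohberg, E.I. Sigal, {\it Math. USSR Sbornik} {\bf 13}, 603 (1971).

\bibitem{di} S.L. Detweiler, J.R. Ipser, {\it Astrophys. J.} {\bf 185}, 685 (1973).

\bibitem{cf} S. Chandrasekhar, V. Ferrari, {\it Proc. R. Soc. Lond.} A {\bf 428}, 325 (1990).

\bibitem{tassoul} M. Tassoul, {\it Astrophys. J. Suppl.} {\bf 43}, 469 (1980).

\end{thebibliography}
\end{document}
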